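# Maximum likelihood with many change points: optimal conditions and the bias of the common parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Severini (2010) proved consistency, a rate of convergence and asymptotic normality for maximum likelihood estimators in a change-point model with segment-dependent families and a common parameter. They kept the number $k$ of change points, the jumps and the relative segment lengths fixed. We let all of these vary with the sample size $n$. For models with exponential moments, consistency and the oracle localization rate hold whenever the signal at the weakest change point is of larger order than $\log n$, even if $k$ is unknown. The common parameter is then estimated efficiently if $k=o(\sqrt n)$. With no condition on the signal, it is estimated efficiently if $k=o(\sqrt n/\log n)$. None of these three conditions can be weakened in general. Beyond the $\sqrt n$ threshold we find the leading bias. In every regular model, a small jump contributes three times the Neyman–Scott bias of one scalar nuisance parameter. Versions requiring only two moments are included.

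**Keywords:** common parameter; consistency; convergence rate; efficient score; incidental parameters; penalized likelihood.

## 1. Introduction

Suppose that independent observations $X_1,\dots,X_n$ fall into segments $I_j=(n^0_{j-1},n^0_j]$, where $0=n_0^0<\dots<n_{k+1}^0=n$, and that those in $I_j$ have density $f_j(\psi^0,\theta_j^0;x)$. The parameter $\psi$ is shared by all segments, while the family $f_j$ and the parameter $\theta_j$ belong to segment $j$. He and Severini (2010) studied the maximum likelihood estimator when $k$, the parameters and the fractions $n_j^0/n$ are fixed. They showed that it is consistent, that $\hat n_j-n_j^0=O_p(1)$, and that $(\hat\psi,\hat\theta)$ has the limit law it would have if the change points were known. Our aim is to find the range of configurations in which these conclusions remain true, and to describe what happens beyond it.

For fixed $k$ much more is known. Limit laws for change-point estimators go back to Hinkley (1970) and, for small jumps, to Yao (1987); Döring (2011) treats several changes. Pan and Chen (2006) and Bardet, Kengne and Wintenberger (2012) select $k$ by penalization. Common parameters are allowed by Bai and Perron (1998) in regression, Bouzebda and Ferfache (2023) in semiparametric models, and Larsen (2026) in state-space models.

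For growing $k$, the sharpest results concern changes in a mean; see Wang, Yu and Rinaldo (2020), Cho and Kirch (2022) and Verzelen et al. (2023). Exponential families are treated by Frick, Munk and Sieling (2014) and Cleynen and Lebarbier (2017), and several penalized costs by Zheng, Eckley and Fearnhead (2022). These papers do not give the distribution of a jointly estimated common parameter. When the segments are *known*, that question is the incidental parameter problem of Neyman and Scott (1948), whose threshold $k\asymp\sqrt n$ is described by Li, Lindsay and Waterman (2003) and Hahn and Newey (2004). We know of no corresponding result for estimated change points in general parametric models.

Two difficulties arise when $k$ grows. First, a global comparison of likelihoods has an error of order $k\log n$, which can far exceed the signal at one change point. Comparisons must therefore be local, but local comparisons have to be made at $\hat\psi$, where the model is misspecified. Second, each estimated change point adds a term of order one to the score for $\psi$. These terms need not have mean zero, so they accumulate.

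We overcome both difficulties for the untrimmed maximum likelihood estimator, allowing unequal segment lengths and any mixture of large and vanishing jumps. Section 2 states the results. Section 3 shows that their conditions are optimal, and Section 4 describes what remains open. Appendix A shows that asymptotic normality itself can fail at $k\asymp\sqrt n$. Appendix B contains the proofs.

## 2. Asymptotic theory

The families are taken from a fixed finite list. Let $\Theta$ be the disjoint union of their within-segment parameter spaces, each a subset of a Euclidean space, possibly of dimension zero. Write $f(\phi;x)$ for the density at $\phi=(\psi,\theta)\in\Psi\times\Theta$, and $\ell=\log f$. Let $\Theta_j$ be the parameter space of the family of segment $j$. The maximum likelihood estimator, assumed to exist, is any measurable maximizer of

$$
\mathcal L=\sum_{j=1}^{k+1}\sum_{i=n_{j-1}+1}^{n_j}\ell(\psi,\theta_j;X_i)
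$$

over $0=n_0<n_1<\dots<n_{k+1}=n$, $\theta_j\in\Theta_j$ and $\psi\in\Psi$.

The value $\psi^0$ is fixed and the $\theta_j^0$ lie in a fixed compact set $K\subset\Theta$. Otherwise $k\ge1$, $n_j^0$, $\Theta_j$ and $\theta_j^0$ may depend on $n$. Put $\phi_j^0=(\psi^0,\theta_j^0)$. We write $P_\theta,E_\theta$ for probability and expectation under $f(\psi^0,\theta)$, and $E_j=E_{\theta_j^0}$. Positive constants $c,C$ do not depend on $n$ or $j$.

Let $\rho$ be Euclidean distance truncated at $1$, with $\rho=1$ between parameters of different families. Define

$$
m_j=|I_j|,\qquad \delta_j=\rho(\theta_j^0,\theta_{j+1}^0),\qquad
\mathcal E_n=\min_{1\le j\le k}\delta_j^2\min(m_j,m_{j+1}).
$$

Finally, let $h^2(\phi,\phi')=\int(\sqrt{f(\phi)}-\sqrt{f(\phi')})^2$.

**Assumption 2.1.** The set $\Psi\times\Theta$ contains a bounded open Euclidean neighbourhood $N$ of $\{\psi^0\}\times K$, and there is a function $F\ge1$, such that:

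1. $\ell(\cdot;x)$ is $C^3$ on $N$, and its derivatives of orders $0$ to $3$ are bounded there by $F(x)$;
2. $F^2$ is uniformly integrable under the laws $f(\phi)$, $\phi\in N$;
3. the information matrix $J(\theta)$ of one observation at $(\psi^0,\theta)$ is nonsingular for $\theta\in K$.

We fix a *tail index* $p\in[2,\infty]$. A finite $p$ means that $F^p$ is uniformly integrable under $P_\theta$, $\theta\in K$, so $p=2$ is always allowed. The value $p=\infty$ means that $\sup_K E_\theta e^{cF}<\infty$ for some $c>0$.

**Assumption 2.2.**

1. For each $\varepsilon>0$, $h(\phi,(\psi^0,\theta))$ is bounded away from zero over $\theta\in K$ and $\rho(\phi,(\psi^0,\theta))\ge\varepsilon$.
2. For large $n$ there are a set $\mathcal X_n$ with $\sup_KP_\theta(\mathcal X_n^c)=o(1/n)$ and at most $n^{C}$ functions $g$ such that every $f(\phi)$ satisfies, for one of them, $f(\phi)\le g$ on $\mathcal X_n$ and $\int_{\mathcal X_n}(g-f(\phi))\le n^{-2}$.

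Part 1 is identifiability. Part 2 replaces compactness. It holds for a bounded parameter space if $\ell(\cdot;x)$ has a Lipschitz constant $\Lambda(x)$ with $\sup_KE_\theta\Lambda^\varepsilon<\infty$ for some $\varepsilon>0$. Indeed, take $\mathcal X_n=\{\Lambda\le n^{2/\varepsilon}\}$ and $g=\exp(n^{-3})f(\phi')$, with $\phi'$ in an $n^{-3-2/\varepsilon}$-net. A smooth, identifiable exponential family with nonsingular information and compact parameter set inside the natural domain satisfies both assumptions with $p=\infty$.

**Assumption 2.3.** $\mathcal E_n/\log n\to\infty$. If $p<\infty$, then also $k=O(\mathcal E_n^{p-1})$.

For evenly spaced jumps of fixed size, this permits $k=o(n/\log n)$ when $p=\infty$. With only two moments it permits $k=O(\sqrt n)$.

The last assumption is used only to identify limit laws and the bias.

**Assumption 2.4.** If $(\theta,\theta')$, $\theta\ne\theta'$, is a subsequential limit of pairs $(\theta_j^0,\theta_{j+1}^0)$, then for every $t\ge1$ the log-likelihood ratio of $P_\theta$ to $P_{\theta'}$ based on $t$ observations is almost surely nonzero.

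To state the results, partition $J$ according to $(\psi,\theta)$ and define

$$
A(\theta)=J_{\psi\theta}J_{\theta\theta}^{-1},\qquad
\tilde J(\theta)=J_{\psi\psi}-AJ_{\theta\psi},\qquad
s^\theta(\phi)=\ell_\psi(\phi)-A(\theta)\ell_\theta(\phi).
$$

Write $A_j,\tilde J_j,s_j,J_j$ for $A,\tilde J,s^\theta,J_{\theta\theta}$ at $\theta=\theta_j^0$, and put

$$
S_n=\sum_j\sum_{i\in I_j}s_j(\phi_j^0;X_i),\qquad
H_n=\sum_jm_j\tilde J_j,\qquad
Z_j=\sum_{i\in I_j}\ell_\theta(\phi_j^0;X_i).
$$

Thus $S_n$ and $H_n\asymp n$ are the efficient score and information for $\psi$ when the change points are known.

For $-m_j\le t\le m_{j+1}$, let $\Sigma_j^tg$ be the sum of $g(X_i)$ over $(n_j^0,n_j^0+t]$ if $t\ge0$, and minus the sum over $(n_j^0+t,n_j^0]$ if $t<0$. Moving change point $j$ by $t$ alters the log-likelihood and the efficient score by

$$
W_j(t)=\Sigma_j^t\{\ell(\phi_j^0)-\ell(\phi_{j+1}^0)\},\qquad
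R_j(t)=\Sigma_j^t\{s_j(\phi_j^0)-s_{j+1}(\phi_{j+1}^0)\}.
$$

Let $\tau_j$ be the smallest maximizer of $W_j$ in the window $|t|<\min(m_j,m_{j+1})/2$. This is the error of an oracle who knows the parameters. The $\tau_j$ are independent.

For a direction $v\ne0$ in the within-segment parameter, define

$$
a(\theta,v)=\frac{E_\theta[\partial_vs^\theta\,\partial_v\ell]+\frac12E_\theta[\partial_v^2s^\theta]}{v^TJ_{\theta\theta}v}.
$$

The derivatives are taken at $(\psi^0,\theta)$ with $A(\theta)$ held fixed. Let $a_j$ be the sum of $a(\theta_j^0,v)$ over a $J_j$-orthogonal basis. This is the classical bias of the profile score. Put

$$
b_j=ER_j(\tau_j),\qquad B_n=\sum_{j=1}^{k+1}a_j+\sum_{j=1}^kb_j .
$$

When two adjacent segments have the same family, put $v_j=\theta_j^0-\theta_{j+1}^0$. Statements about a single $j$ refer to an arbitrary sequence $j=j_n$.

**Theorem 2.1 (Consistency).** Under Assumptions 2.1–2.3,

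$$
\max_j\frac{|\hat n_j-n_j^0|}{\min(m_j,m_{j+1})}+\max_j|\hat\theta_j-\theta_j^0|+|\hat\psi-\psi^0|\to_p0.
$$

Suppose further that $\beta/\log n\to\infty$, $\beta=o(\mathcal E_n)$ and, if $p<\infty$, $k=O(\beta^{p-1})$. With probability tending to one, the maximizers of $\mathcal L-\beta k'$ over all numbers $k'$ of change points and all choices of families are exactly the maximum likelihood estimators.

The next two theorems therefore apply also to this penalized estimator, which uses neither $k$ nor the order of the families.

**Theorem 2.2 (Convergence rate).** Let Assumptions 2.1–2.3 hold.

1. We have $\delta_j^2|\hat n_j-n_j^0|=O_p(1)$ and $\sum_j\delta_j^2|\hat n_j-n_j^0|=O_p(k)$. If $p=\infty$, then $\max_j\delta_j^2|\hat n_j-n_j^0|=O_p(\log(k+1))$.
2. If Assumption 2.4 holds or $\delta_j\to0$, then $\delta_j^2(\hat n_j-n_j^0-\tau_j)\to_p0$.
3. Under Assumption 2.4, if $(\theta_j^0,\theta_{j+1}^0)\to(\theta,\theta')$ with $\theta\ne\theta'$, then $\hat n_j-n_j^0$ converges in law to the maximizer of the walk $W_j$ formed from two infinite segments with these parameters.
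4. If $\delta_j\to0$, then $v_j^TJ_jv_j\,(\hat n_j-n_j^0)$ converges in law to the maximizer of $\mathbb B(z)-|z|/2$, where $\mathbb B$ is a two-sided standard Brownian motion.

**Theorem 2.3 (Limiting distributions).** Let Assumptions 2.1–2.3 hold.

1. We have
$$
\hat\psi-\psi^0=H_n^{-1}S_n+O_p(k/n)+o_p(n^{-1/2}),
$$
$$
\hat\theta_j-\theta_j^0=J_j^{-1}Z_j/m_j-A_j^T(\hat\psi-\psi^0)+o_p(m_j^{-1/2}+k/n).
$$
If $k=o(\sqrt n)$, then $H_n^{1/2}(\hat\psi-\psi^0)\Rightarrow N(0,\mathrm{Id})$. In that case $\hat\psi$ and any fixed number of the $\hat\theta_j$ have the same joint normal approximation as when the change points are known.
2. If Assumption 2.4 also holds, then
$$
\hat\psi-\psi^0=H_n^{-1}(S_n+B_n)+o_p(n^{-1/2}+k/n).\tag{2.1}
$$
3. If $\delta_j\to0$, then $b_j=3a(\theta_j^0,v_j)+o(1)$.

By (2.1), the limit at $k\asymp\sqrt n$ is a shifted normal law. For larger $k$ the error is deterministic up to $o_p(k/n)$. If $\theta$ is scalar, $k\to\infty$ and all jumps tend to zero, then $B_n=4\sum_ja_j+o(k)$: estimating the change points quadruples the Neyman–Scott bias. The factor $3$ comes from the same Brownian functional as in Ninomiya's (2015) information criterion.

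For the common parameter, the change points need not be detectable at all.

**Theorem 2.4 (Arbitrary configurations).** Let Assumptions 2.1 and 2.2 hold, and let $k\log n=o(n)$. Suppose that $\ell_\psi$ exists and $|\ell_\psi|\le F$ for all $\theta\in\Theta$ and all $\psi$ near $\psi^0$. For arbitrary $m_j\ge1$ and $\delta_j\ge0$,

$$
\hat\psi-\psi^0-H_n^{-1}S_n=
\begin{cases}O_p(k\log n/n),&p=\infty,\\ o_p(kn^{1/p-1}),&p<\infty.\end{cases}
$$

Hence $H_n^{1/2}(\hat\psi-\psi^0)\Rightarrow N(0,\mathrm{Id})$ if $k=o(\sqrt n/\log n)$ or $k=O(n^{1/2-1/p})$, respectively.

**Remark 2.1.** Assumption 2.2 prevents a true law from belonging to two families. This can be relaxed when $k$ and the families are known. Suppose that Lemma 2.1 below holds with $C\log n$ replaced by some $\lambda_n=o(\mathcal E_n/k)$. In the statements of Theorems 2.1–2.3 about the maximum likelihood estimator, Assumption 2.2 can then be replaced by two requirements: its part 1 holds within each family, and adjacent laws from different families have $h\ge c$.

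In the setting of He and Severini, $k$ is fixed and $\mathcal E_n\asymp n$. Their Lemma 2.2(I) bounds all centred log-likelihood sums by $o_p(n)$. Since the Kullback–Leibler divergence is at least $h^2$, it gives $\lambda_n=o(n)$. Their three conclusions are thus recovered under identifiability and Assumption 2.1, versions of which are used tacitly in their proofs.

The proofs rest on three lemmas. The first is a likelihood ratio inequality of the type given by Wong and Shen (1995).

**Lemma 2.1.** Under Assumption 2.2, with probability tending to one, for all $j$, all intervals $I\subset I_j$ and all $\phi$,

$$
\sum_{i\in I}\{\ell(\phi;X_i)-\ell(\phi_j^0;X_i)\}\le-|I|h^2(\phi,\phi_j^0)+C\log n .
$$

Fix $q\ge2$ at least twice the largest dimension of $\phi$. Regard $\xi_i=(\ell(\cdot;X_i),F(X_i))$ as an element of $W^{3,q}(N)\times\mathbb R$, where $W^{3,q}$ is the Sobolev space. Put $G_I=\sum_{i\in I}(\xi_i-E\xi_i)$, and write $G_{j,t}$ for $G_I$ on the interval used in $\Sigma_j^t$. For a constant $\kappa\in(0,1]$, define

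$$
w_j(t)=\delta_j^2|t|+\delta_j\|G_{j,t}\|,\qquad
V_j=\max_{-m_j\le t\le m_{j+1}}\{\delta_j\|G_{j,t}\|-\kappa\delta_j^2|t|\}.
$$

**Lemma 2.2.** Under Assumption 2.1, $E\|G_I\|^2\le C|I|$, and the following hold.

(I) With probability tending to one, $\|G_I\|\le C\sqrt{|I|\log n}+\zeta_n$ for all intervals $I$. Here $\zeta_n=C\log n$ if $p=\infty$, and $\zeta_n=o(n^{1/p})$ otherwise.

(II) The $V_j$ are uniformly integrable over $n$ and $j$. Uniformly in $n$ and $j$, $P(V_j>x)$ is at most $Ce^{-cx}$ if $p=\infty$, and is $o(x^{1-p})$ as $x\to\infty$ otherwise.

To handle misspecification, let $M(\phi;\theta)=E_\theta\ell(\phi)$. For $\psi$ near $\psi^0$, let $T(\psi,\theta)$ be the local maximizer of $M(\psi,\cdot\,;\theta)$ near $\theta$. This map also underlies the zero-score-expectation parameter of Severini (2007).

**Lemma 2.3.** Let Assumptions 2.1 and 2.2 hold, and fix $\kappa$ small enough. Then

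$$
|W_j(t)|+|R_j(t)|\le Cw_j(t),\qquad W_j(t)\le-cw_j(t)+CV_j.\tag{2.2}
$$

Let $\varepsilon_n\to0$, $u=\psi-\psi^0$ and $|u|\le\varepsilon_n$. For $l=j,j+1$, let $\phi_l=(\psi,T(\psi,\theta_l^0)+\Delta_l)$ with $|\Delta_l|\le\varepsilon_n\delta_j$. Uniformly in these parameters, $j$, $t$ and the data,

$$
\Sigma_j^t\{\ell(\phi_j)-\ell(\phi_{j+1})\}=W_j(t)+o(w_j(t)),\tag{2.3}
$$

$$
\Sigma_j^t\{s_j(\phi_j)-s_{j+1}(\phi_{j+1})\}=R_j(t)+o(w_j(t))+O(|u||t|),\tag{2.4}
$$

$$
|\Sigma_j^t\ell_\theta(\phi_l)|\le Cw_j(t)/\delta_j.\tag{2.5}
$$

## 3. An example

Let the observations in segment $j$ be $N(\theta_j,\psi)$, with $\Theta=[-3,3]$, $\Psi=[1/2,2]$ and $\psi^0=1$. Assumptions 2.1, 2.2 and 2.4 hold with $p=\infty$, as does the envelope condition of Theorem 2.4. This one model shows that all three thresholds are optimal.

*The condition $k=o(\sqrt n)$.* Here $a_j=-1/2$, $R_j=-W_j$ and $H_n=n/2$. Under Assumption 2.3, (2.1) becomes

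$$
\hat\psi-1=\frac{2S_n}{n}-\frac{k+1+2\sum_jE\,W_j(\tau_j)}{n}+o_p(n^{-1/2}+k/n).
$$

Since $W_j(\tau_j)\ge0$, we have $\sqrt n(\hat\psi-1)\Rightarrow N(0,2)$ if and only if $k=o(\sqrt n)$. If $k/\sqrt n\to\lambda$ and all jumps tend to zero, the limit is $N(-4\lambda,2)$.

*The condition $k=o(\sqrt n/\log n)$.* Let all the means be zero and $k\le\sqrt n$. Divide the sample into blocks of length $L=\lceil\frac12\log n\rceil$. Each block has average at least $1$ with probability $n^{-1/4+o(1)}$. With probability tending to one, there are therefore at least $k$ such blocks.

Fit mean $1$ on $\lfloor k/2\rfloor$ of them and mean $0$ elsewhere. This uses at most $k$ change points and has residual sum of squares at most $\sum_iX_i^2-\lfloor k/2\rfloor L$. Thus, with probability tending to one,

$$
\sqrt n(\hat\psi-1)\le 2S_n/\sqrt n-\lfloor k/2\rfloor L/\sqrt n .
$$

Since $\hat\psi$ is nonincreasing in $k$, the limit $N(0,2)$ requires $k=o(\sqrt n/\log n)$.

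*The condition $\mathcal E_n/\log n\to\infty$.* Fix any $C_0>4$ and put $\varepsilon=C_0^{-1/2}$. Take segment lengths between $m=\lceil C_0\log n\rceil$ and $2m$. Let $\theta_j^0=2(-1)^j+\varepsilon\omega_j$, where the $\omega_j$ are independent and uniform on $\{0,1\}$. Then $\mathcal E_n\ge C_0\log n$.

Even with known change points, the Bayes error for each $\omega_j$ is at least $\Phi(-\varepsilon\sqrt{m/2})\ge n^{-1/2}$ for large $n$. The probability of recovering all of them is at most $(1-n^{-1/2})^{k+1}\to0$. So no estimator has $\max_j|\hat\theta_j-\theta_j^0|\to_p0$ for all configurations with $\mathcal E_n\ge C_0\log n$, however large $C_0$ is.

## 4. Discussion

The optimality just shown is over the whole class of configurations. Particular configurations can be easier. For a few long segments with changes in mean, the multiscale methods of Verzelen et al. (2023) need less signal than $\log n$.

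Two questions remain open. For finite $p$, we have not shown that the exponents in Assumption 2.3 and Theorem 2.4 are optimal. Also, when $k/\sqrt n\to\infty$, (2.1) gives the leading bias but not the fluctuations about it. Appendix A shows that a general central limit theorem beyond $k=o(\sqrt n)$ is false without a further assumption.

## Appendix A: The assumption of no ties

We show that under Assumptions 2.1–2.3 alone, $\hat\psi$ need not be asymptotically normal at $k\asymp\sqrt n$, under any centring and scaling.

Take Bernoulli observations with logit $\psi+1$ on odd segments and $\psi-1$ on even ones. Let $\Psi=[-1/2,1/2]$ and $\psi^0=0$. Adding independent uniform noise on $(0,1)$ gives a continuous model with the same likelihood. Let the segment lengths differ by at most one, and let $k/\sqrt n\to\lambda\in(0,\infty)$. Assumptions 2.1–2.3 hold with $p=\infty$.

The log-likelihood ratio of the two families is $2x-1-\chi(\psi)$, where $\chi(0)=0$ and $\chi'(0)=\tanh(1/2)$. By Theorems 2.1 and 2.3, $\sqrt n\hat\psi$ is tight and, with probability tending to one, $\hat\psi$ maximizes

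$$
\mathcal L^0(\psi)+\sum_j\max_t\{W_j(t)+(-1)^j\chi(\psi)t\}.
$$

Here $\mathcal L^0$ uses the true change points and $t$ ranges over the window of $j$.

The $W_j$ are restrictions of independent two-sided simple random walks, symmetric in law under $t\mapsto-t$ and with negative drift in both directions. For a small fixed $y_0>0$, the largest $|t|$ with $W_j(t)+y_0|t|\ge0$ has a geometric tail. It is therefore $O_p(\log n)$ uniformly in $j$.

Let $\tau_j^-$ and $\tau_j^+$ be the smallest and largest maximizers of the infinite walk. Since $W_j$ is integer valued, with probability tending to one,

$$
\max_t\{W_j(t)+yt\}-\max_tW_j(t)=\tfrac12y(\tau_j^++\tau_j^-)+\tfrac12|y|(\tau_j^+-\tau_j^-)
$$

for all $j$ and $|y|\le n^{-1/4}$. By symmetry $E(\tau_j^++\tau_j^-)=0$. Ties have positive probability, so $\nu=\frac12E(\tau_j^+-\tau_j^-)>0$.

Put $\psi=z/\sqrt n$ and $\lambda'=\lambda\nu\tanh(1/2)$. By the law of large numbers, the criterion minus its value at zero converges in law, uniformly on compact sets, to

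$$
zZ-\tfrac12Jz^2+\lambda'|z|,\qquad Z\sim N(0,J),\quad J=e/(1+e)^2 .
$$

Hence $\sqrt n\hat\psi\Rightarrow(Z+\lambda'\operatorname{sign}Z)/J$. This law has a gap around zero, so by convergence of types no affine normalization gives a nondegenerate normal limit.

## Appendix B: Technical details

**Preliminaries.** Fix a small $r\in(0,1)$ such that the closed $3r$-neighbourhood of $\{\psi^0\}\times K$ lies in $N$. Let $\mathcal B_\theta$ be the ball of radius $2r$ about $(\psi^0,\theta)$, for $\theta\in K$.

If $g(\phi;x)$ is continuous in $\phi$ and $|g|\le CF^2$, then $E_\theta g(\phi)$ is jointly continuous, by Scheffé's lemma and uniform integrability. If $|g|\le CF$, Fubini's theorem then gives $\partial_\theta E_\theta g=E_\theta[g\,\ell_\theta(\psi^0,\theta)]$. Consequently the first two Bartlett identities hold. The $\phi$-derivatives of $M$ up to order three are jointly continuous, and those up to order two are jointly $C^1$.

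After decreasing $r$, the maps $J$ and $A$ are $C^1$ within distance $r$ of $K$, and $M(\cdot;\theta)$ is uniformly strongly concave on $\mathcal B_\theta$. The implicit function theorem shows that $T$ is $C^1$, with $T(\psi^0,\theta)=\theta$. Thus, uniformly over $\theta,\theta'\in K$ in the same family, as $u=\psi-\psi^0\to0$,

$$
T(\psi,\theta)=\theta-A(\theta)^Tu+o(|u|),\qquad
T(\psi,\theta)-T(\psi,\theta')=\theta-\theta'+o(\rho(\theta,\theta')).\tag{B.1}
$$

We also have

$$
h(\phi,(\psi^0,\theta))\ge c\,\rho(\phi,(\psi^0,\theta)),\qquad\theta\in K.\tag{B.2}
$$

Otherwise Assumption 2.2 gives a sequence with $\rho\to0$ and $h/\rho\to0$. Along a subsequence, $\theta$ converges and the unit direction converges to some $v$. Fatou's lemma gives $v^TJv=0$, a contradiction.

Finally, by Morrey's inequality, the first component of $G_I$ has derivatives up to order two bounded by $C\|G_I\|$ on each $\mathcal B_\theta$. Its second derivatives are Hölder continuous there, with exponent $1/2$ and constant $C\|G_I\|$.

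### Proof of Lemma 2.1

With probability tending to one, all observations lie in $\mathcal X_n$. For a bracket $g$, put $\alpha=\int_{\mathcal X_n}\sqrt{g\,f(\phi_j^0)}$. By Markov's inequality and a union bound, with probability tending to one,

$$
\prod_{i\in I}\{g(X_i)/f(\phi_j^0;X_i)\}^{1/2}\le n^{C+3}\alpha^{|I|}
$$

for all $g$, $j$ and $I\subset I_j$. If $g$ brackets $f(\phi)$, the Cauchy–Schwarz inequality gives $\alpha\le1-h^2(\phi,\phi_j^0)/2+1/n$. Taking logarithms completes the proof. ∎

### Proof of Lemma 2.2

The space $W^{3,q}(N)\times\mathbb R$ is separable and of type 2, and $\|\xi_i\|\le CF(X_i)$. Hence $E\|G_I\|^2\le C|I|$.

Let $G^*$ be the maximum of $\|G_I\|$ over the subintervals of a block of at most $L$ observations. We claim that

$$
P(G^*\ge x)\le Ce^{-cx^2/L}+
\begin{cases}Ce^{-cx},&p=\infty,\\ C\sum_iE\min\{1,(F(X_i)/x)^{p+1}\},&p<\infty,\end{cases}\tag{B.3}
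$$

where the sum is over the block. It suffices to consider initial subintervals and $x\ge C\sqrt L$.

For $p=\infty$, use Yurinskii's decomposition (Ledoux and Talagrand, 1991, Section 6.3). For independent $Y_i$, it writes $\|\sum Y_i\|-E\|\sum Y_i\|$ as a sum of martingale differences bounded by $\|Y_i\|+E\|Y_i\|$. Here this bounds the moment generating function by $e^{CL\lambda^2}$ for $0\le\lambda\le c$. Doob's inequality gives (B.3).

For $p<\infty$, use Theorem 4 of Einmahl and Li (2008). For independent centred $Y_i$ in a separable Banach space and $s>2$, it gives

$$
P\Big(\max_t\Big\|\sum_{i\le t}Y_i\Big\|\ge2E\Big\|\sum_iY_i\Big\|+y\Big)
\le\exp\Big(-\frac{y^2}{3\sum_iE\|Y_i\|^2}\Big)+\frac{C_s}{y^s}\sum_iE\|Y_i\|^s .
$$

Apply this with $s=p+1$ to the centred variables $\xi_i1\{F(X_i)\le x\}$. Truncation changes some summand with probability at most $\sum_iP(F(X_i)>x)$. It changes the centring by at most $CL/x$, a small fraction of $x$. This proves (B.3).

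(I) For $p=\infty$, take a union bound over all intervals. For $p<\infty$, fix $\varepsilon>0$ and put $y=\varepsilon n^{1/p}$ and $L_a=4^a\lceil y^2/\log n\rceil$, for $a\ge0$ with $L_a\le4n$. Use the blocks of length $2L_a$ starting at multiples of $L_a$, with thresholds $C\sqrt{L_a\log n}\ge2^ay$.

The exponential terms in (B.3) sum to $o(1)$. Each observation lies in at most two blocks per scale, so the other terms sum to at most

$$
Cny^{-p}\sup_KE_\theta[F^p\min(1,F/y)]\to0 .
$$

Every interval $I$ lies in a block with $L_a\le\max(4|I|,L_0)$. This gives (I) with $\zeta_n=C\varepsilon n^{1/p}$, where $C$ does not depend on $\varepsilon$. Now let $\varepsilon\to0$ slowly.

(II) If $V_j>x\ge1$, then for some $y=2^ax$ with $a\ge0$, there is a $t$ with $|t|\le y/\delta_j^2$ and $\|G_{j,t}\|\ge\kappa y/(2\delta_j)$. For $p=\infty$, (B.3) gives $P(V_j>x)\le Ce^{-cx}$. For $p<\infty$, it gives

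$$
P(V_j>x)\le Ce^{-cx}+C\sum_{a\ge0}(E_j+E_{j+1})\,\Upsilon(2^ax),\qquad
\Upsilon(y)=\frac{y}{\delta_j^2}\min\Big\{1,\Big(\frac{\delta_jF}{y}\Big)^{p+1}\Big\}.
$$

Since $\delta_j\le1$ and $p\ge2$,

$$
\Upsilon(y)\le y^{1-p}F^p\min(1,F/y),\qquad
\int_x^\infty\Upsilon(y)\,dy\le2F^2\min(1,F/x).
$$

The first bound gives the stated tail. The second gives $\sup_{n,j}\int_x^\infty P(V_j>y)\,dy\to0$, which is uniform integrability. ∎

### Proof of Lemma 2.3

Write $\delta=\delta_j$ and $w=w_j(t)$. By symmetry take $t>0$, so that expectations are $E_{j+1}$. We split each sum into its mean and its centred part.

If $\delta\ge r$, the first bound in (2.2) and (2.3)–(2.5) follow from bounded derivatives and $\phi_l-\phi_l^0=o(1)$. Suppose that $\delta<r$. All points involved then lie in one ball, $A_j-A_{j+1}=O(\delta)$, and (B.1) gives $\phi_j-\phi_{j+1}=\phi_j^0-\phi_{j+1}^0+o(\delta)$.

*Centred parts.* Let $\Gamma$ be the first component of $G_{j,t}$, and let $\Gamma'$ be either $\Gamma$ or $\Gamma_\psi-A_j\Gamma_\theta$. Integrating its gradient, which is bounded and Hölder continuous, gives

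$$
\Gamma'(\phi_j^0)-\Gamma'(\phi_{j+1}^0)=O(\delta\|G_{j,t}\|).
$$

It also shows that replacing $\phi_l^0$ by $\phi_l$ changes this difference by $o(\delta\|G_{j,t}\|)$. The centred part of (2.4) has the further term $-(A_j-A_{j+1})\Gamma_\theta(\phi_{j+1})$, which satisfies the same two bounds. The centred part of (2.5) is $O(\|G_{j,t}\|)$.

*Means in (2.3) and (2.5).* The function $M(\psi,\cdot\,;\theta_{j+1}^0)$ is stationary at $T(\psi,\theta_{j+1}^0)$. Relative to that point, the two within-segment parameters are at $v_j+o(\delta)$ and $o(\delta)$. Hence $E_{j+1}\ell_\theta(\phi_l)=O(\delta)$. Taylor's formula with integral remainder shows that $E_{j+1}\{\ell(\phi_j)-\ell(\phi_{j+1})\}$ is $O(\delta^2)$, and differs by $o(\delta^2)$ from its value at the true parameters.

*Means in (2.4).* Replacing $\phi_l$ by $(\psi^0,\theta_l^0+\Delta_l)$ changes $E_{j+1}s_l(\phi_l)$ by $O(|u|)$. The definition of $A$ gives $E_l\partial_\theta s_l(\phi_l^0)=0$. By Lipschitz continuity,

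$$
E_{j+1}\partial_\theta s_l(\psi^0,\vartheta)=O(\delta)\qquad\text{for }|\vartheta-\theta_l^0|\le\delta .
$$

Removing $\Delta_l$ therefore costs $o(\delta^2)$. Since $E_{j+1}s_l(\phi_{j+1}^0)=0$, the same estimate gives $E_{j+1}s_l(\phi_l^0)=O(\delta^2)$. This proves (2.3)–(2.5) and the first bound in (2.2).

Finally, for any $\delta$, the Kullback–Leibler divergence between the adjacent laws is at least $h^2\ge c\delta^2$, by (B.2). Thus $W_j(t)\le-c_0w+C_0\delta\|G_{j,t}\|$, with $c_0,C_0$ independent of $\kappa$. Since $\delta\|G_{j,t}\|\le V_j+\kappa w$, any $\kappa\le c_0/(2C_0)$ gives the second bound in (2.2). ∎

### Proof of Theorem 2.1

Put $\bar m=n/(k+1)$, so that $\bar m\ge\mathcal E_n$. We work with any $\beta=o(\mathcal E_n)$ such that

$$
\log n=o(\beta),\qquad\zeta_n^2=o(\beta\bar m),\qquad\max_jV_j=o_p(\beta).\tag{B.4}
$$

By Lemma 2.2, (B.4) holds whenever $\beta\le\mathcal E_n$, $\log n=o(\beta)$ and, for finite $p$, $k=O(\beta^{p-1})$. For the middle condition with finite $p$, use $n\le C\beta^{p-1}\bar m\le C(\beta\bar m)^{p/2}$. So the penalties in the theorem qualify. Also (B.4) holds for $\beta=\mathcal E_n$, and hence for $\beta=\varepsilon_n\mathcal E_n$ if $\varepsilon_n\to0$ slowly. A qualifying $\beta$ therefore always exists.

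Let $\Omega_n$ be an event of probability tending to one on which Lemmas 2.1 and 2.2(I) hold and $\max_jV_j=o(\beta)$. On $\Omega_n$, all $o(\cdot)$ bounds below are deterministic and uniform in $j$.

Consider any fit, with $k'$ change points and arbitrary families, whose penalized criterion is within $1$ of the supremum. The supremum is finite by Lemma 2.1. A *cell* is a nonempty intersection of a fitted segment and a true segment. There are at most $k+k'+1$ cells.

*Step 1: the common parameter.* Let $\psi=\psi^0+u$ be its fitted value. Comparison with the truth, using Lemma 2.1 and (B.2), gives

$$
cn\min(|u|,1)^2\le1+C(k+k'+1)\log n-\beta(k'-k)\le3\beta(k+1).
$$

Hence $|u|^2\le C\beta/\bar m=o(1)$ and $|u|\zeta_n=o(\beta)$.

*Step 2: a likelihood inequality at $\psi$.* Put $\theta_j^*=T(\psi,\theta_j^0)$. We claim that, for all $\theta\in\Theta$ and all intervals $I\subset I_j$,

$$
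\sum_{i\in I}\{\ell(\psi,\theta;X_i)-\ell(\psi,\theta_j^*;X_i)\}\le-c|I|\rho(\theta,\theta_j^*)^2+\gamma,\qquad\gamma=o(\beta).\tag{B.5}
$$

Write $z=\rho(\theta,\theta_j^*)$ and fix a large constant $C_1$. If $z\le C_1|u|$, strong concavity and Lemma 2.2(I) bound the sum by

$$
-c|I|z^2+Cz\|G_I\|\le-\tfrac c2|I|z^2+C\log n+CC_1|u|\zeta_n .
$$

If $z>C_1|u|$, then $\rho(\theta,\theta_j^0)\ge z/2$ by (B.1). Apply Lemma 2.1 and add

$$
\sum_{i\in I}\{\ell(\phi_j^0;X_i)-\ell(\psi,\theta_j^*;X_i)\}\le C|I||u|^2+C|u|\|G_I\|\le C(|I||u|^2+\log n+|u|\zeta_n).
$$

For large $C_1$, the term $C|I||u|^2$ is absorbed by $-c|I|z^2$. This proves (B.5). Enlarge $\gamma$ so that $\gamma\ge1+\max_jV_j$.

*Step 3: no change point is missed.* For a union $U$ of consecutive fitted segments, let $D(U)$ be the sum of $|I|\rho(\theta,\theta_j^*)^2$ over its cells. Here $\theta$ is the fitted value on the cell $I\subset I_j$. Let $d_j$ be the distance from $n_j^0$ to the nearest fitted change point, infinite if there is none, and put $e_j=\delta_j^2d_j$.

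If $d_j>0$, the two cells adjacent to $n_j^0$ share a fitted value and have lengths at least $\min(d_j,m_j,m_{j+1})$. Also $\rho(\theta_j^*,\theta_{j+1}^*)\ge\delta_j/2$. These cells therefore contribute at least $\min(e_j,\mathcal E_n)/8$. Each cell is counted at most twice, so

$$
\sum_{j:\ n_j^0\text{ interior to }U}\min(e_j,\mathcal E_n)\le16D(U).\tag{B.6}
$$

Let $U$ be a single fitted segment with $k_0$ true change points in its interior. Insert these points and use the values $\theta_j^*$ on $U$. Near-optimality and (B.5) give

$$
cD(U)\le(k_0+1)\gamma+k_0\beta+1\le2(k_0+1)\beta .
$$

All but at most two of these points have $e_j\ge\mathcal E_n$. Since $\beta=o(\mathcal E_n)$, (B.6) forces $k_0\le2$, and then $e_j\le C\beta$ for every $j$. The fitted points $\tilde n_j$ nearest to the $n_j^0$ are thus distinct and correctly ordered.

*Step 4: no change point is spurious.* Put $\tilde n_j=0$ for $j\le0$ and $\tilde n_j=n$ for $j>k$, with $e_j=V_j=0$ at these indices. For $j_1<j_2$, let $U=(\tilde n_{j_1},\tilde n_{j_2}]$. Let $x(U)$ count its interior fitted change points other than the $\tilde n_j$.

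Refit $U$ using the true change points with indices strictly between $j_1$ and $j_2$, and the corresponding values $\theta_j^*$. This saves $\beta x(U)$ in penalty. The new fit equals $\theta_j^*$ on each $I_j\cap U$, except possibly between $\tilde n_j$ and $n_j^0$ for $j=j_1,j_2$. By (2.2) and (2.3), each such end piece costs at most $C(e_j+V_j)$.

There are at most $3(j_2-j_1)+x(U)$ cells in $U$. Near-optimality and (B.5) therefore give

$$
D(U)+\beta x(U)\le C\{e_{j_1}+e_{j_2}+(j_2-j_1)\gamma\}.\tag{B.7}
$$

Fix $j\in\{1,\dots,k\}$ and put $L=\lceil\sqrt{\beta/\gamma}\rceil+1$. Applying (B.6) and (B.7) to $(j-L,j+L)$ gives

$$
\sum_{l=1}^{L-1}(e_{j-l}+e_{j+l})\le C\beta .
$$

So $e_{j-l}+e_{j+l}\le C\sqrt{\beta\gamma}$ for some $1\le l<L$. Applying (B.7) again, now to $(j-l,j+l)$, gives

$$
D(U)+\beta x(U)\le C\sqrt{\beta\gamma}=o(\beta).
$$

Thus $x(U)=0$, and since $j$ was arbitrary, $k'=k$. Each fitted segment contains at least half of the corresponding true segment. Hence $m_j\rho(\theta_j,\theta_j^*)^2=o(\beta)$ for all $j$, and every fitted family is correct.

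All near-maximizers of the penalized criterion thus lie in the original parameter set, where the penalty is constant. Its maximizers are therefore exactly the maximum likelihood estimators.

From now on write $u=\hat\psi-\psi^0$, $t_j=\hat n_j-n_j^0$ and $\Delta_j=\hat\theta_j-T(\hat\psi,\theta_j^0)$. We have shown that on $\Omega_n$,

$$
u=o(1),\qquad\max_j\{\delta_j^2|t_j|,\ m_j|\Delta_j|^2,\ V_j\}=o(\mathcal E_n).\tag{B.8}
$$

With (B.1), this proves the theorem. ∎

*Proof of Remark 2.1.* Comparison with the truth bounds the sum of $|I|h^2$ over all cells by $(2k+1)\lambda_n=o(\mathcal E_n)$. The argument for (B.6), with $h$ in place of $\rho$ and the true parameters in place of $(\psi,\theta_j^*)$, gives $e_j=o(\mathcal E_n)$. The $k$ fitted points therefore match the true ones in order. Then (B.2) within each family gives (B.8). The next two proofs use Assumption 2.2 only through (B.8) and the bound $h(\phi_j^0,\phi_{j+1}^0)\ge c\delta_j$. ∎

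### Proof of Theorem 2.2

By (B.8), Lemma 2.3 applies on $\Omega_n$ to $\hat\phi_l=(\hat\psi,\hat\theta_l)$. Moving $\hat n_j$ to any point of its window, with everything else fixed, cannot increase the likelihood. Compare with $t=0$ and $t=\tau_j$, and use $W_j(\tau_j)\ge0$. Then (2.2) and (2.3) give

$$
w_j(t_j)+w_j(\tau_j)\le CV_j,\qquad W_j(t_j)\ge W_j(\tau_j)-o(1)V_j.\tag{B.9}
$$

The bound on $w_j(\tau_j)$ holds off $\Omega_n$ as well. Part 1 now follows from Lemma 2.2(II).

We prove the other parts together with

$$
R_j(t_j)-R_j(\tau_j)\to_p0.\tag{B.10}
$$

By passing to subsequences, assume that $(\theta_j^0,\theta_{j+1}^0)\to(\theta,\theta')$.

Suppose first that $\theta\ne\theta'$. On each finite set, $W_j$ converges in law to the limiting walk. This walk has negative drift, and its values are almost surely distinct by Assumption 2.4. Both $t_j$ and $\tau_j$ are tight, so (B.9) gives $P(t_j=\tau_j)\to1$. Parts 2 and 3 and (B.10) follow in this case.

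Suppose now that $\theta=\theta'$. Put $\sigma^2=v_j^TJ_jv_j\asymp\delta_j^2$, and assume $v_j/\sigma\to v$, so that $v^TJ_{\theta\theta}v=1$. Write

$$
\alpha=E_\theta[\partial_vs^\theta\,\partial_v\ell],\qquad\eta=E_\theta\partial_v^2s^\theta,\qquad A'=\partial_vA(\theta),\qquad a=a(\theta,v)=\alpha+\eta/2 .
$$

Differentiating the identity $E_\theta\partial_vs^\theta(\psi^0,\theta)=0$ in $\theta$ along $v$ gives

$$
\eta+A'J_{\theta\theta}v+\alpha=0.
$$

The increments of $W_j/\sigma$ and $R_j/\sigma$ for $t>0$ are bounded by $CF$. They converge pointwise to $\partial_v\ell$ and $\partial_vs^\theta-A'\ell_\theta$. The first has limiting variance $1$, and their covariance tends to $\alpha-A'J_{\theta\theta}v=2a$.

The mean increment of $W_j$ is $-\sigma^2(1/2+o(1))$. That of $R_j$ is

$$
\begin{aligned}
E_{j+1}s_j(\phi_j^0)&=E_{j+1}s_{j+1}(\phi_j^0)-(A_j-A_{j+1})E_{j+1}\ell_\theta(\phi_j^0)\\
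&=\sigma^2\{\eta/2+A'J_{\theta\theta}v+o(1)\}=-\sigma^2(a+o(1)).
\end{aligned}
$$

The same means and covariances hold to the left of zero, by exchanging the two segments. Donsker's theorem for Lindeberg arrays gives, on compact sets,

$$
(W_j,R_j)(\lfloor z/\sigma^2\rfloor)\Rightarrow\big(\mathbb W(z),\ 2a\mathbb W(z)+\mathbb B'(z)\big),\qquad\mathbb W(z)=\mathbb B(z)-|z|/2.\tag{B.11}
$$

Here $\mathbb B'$ is a centred, possibly degenerate, two-sided Brownian motion independent of $\mathbb B$.

The limit is continuous and $\mathbb W$ has an almost surely unique maximizer $z^*$. By (B.9), $\sigma^2t_j$ and $\sigma^2\tau_j$ are tight approximate maximizers. Both therefore converge to $z^*$, jointly with (B.11). This proves parts 2 and 4 and (B.10). ∎

### Proof of Theorem 2.3

Work on $\Omega_n$, where the estimates are interior and satisfy the likelihood equations. Put

$$
\Lambda_j=\|G_{I_j}\|^2/m_j+V_{j-1}+V_j,\qquad Y_j=J_j^{-1}Z_j/m_j .
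$$

Lemma 2.2 gives $E\Lambda_j\le C$.

*Within-segment parameters.* The equation for $\theta_j$ is

$$
0=\sum_{i\in I_j}\ell_\theta(\hat\phi_j;X_i)+\Sigma_j^{t_j}\ell_\theta(\hat\phi_j)-\Sigma_{j-1}^{t_{j-1}}\ell_\theta(\hat\phi_j),
$$

with boundary terms omitted at $0$ and $n$. By the definition of $T$, the first sum equals $-m_j(J_j+o(1))\Delta_j+Z_j+o(\|G_{I_j}\|)$. By (2.5), (B.8) and (B.9), the boundary term at $l\in\{j-1,j\}$ is at most

$$
CV_l/\delta_l\le CV_l\sqrt{m_j/\mathcal E_n}=o\big(\sqrt{m_jV_l}\big).
$$

Hence

$$
\Delta_j=Y_j+o\big(\sqrt{\Lambda_j/m_j}\big),\qquad m_j(|\Delta_j|^2+|Y_j|^2)\le C\Lambda_j.\tag{B.12}
$$

*Common parameter.* Subtract $A_j$ times the equation for $\theta_j$, for every $j$, from the equation for $\psi$. This gives

$$
0=\sum_j\sum_{i\in I_j}s_j(\hat\phi_j;X_i)+\sum_j\Sigma_j^{t_j}\{s_j(\hat\phi_j)-s_{j+1}(\hat\phi_{j+1})\}.
$$

By (2.4), (B.9) and $\sum_j|t_j|=o(n)$, the second term is $\sum_jR_j(t_j)+o(\sum_jV_j+n|u|)$.

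Write the sum over $I_j$ as $m_j\mu_j(\hat\phi_j)+\nu_j(\hat\phi_j)$, where $\mu_j=E_js_j$ and $\nu_j$ is centred. At $\phi_j^0$ we have $\mu_j=0$, $\partial_\theta\mu_j=0$ and $\partial_\psi\mu_j=-\tilde J_j$. Also $\hat\phi_j-\phi_j^0=(0,\Delta_j)+O(|u|)$. With derivatives evaluated at $\phi_j^0$, Taylor expansion gives

$$
m_j\mu_j(\hat\phi_j)=-m_j\tilde J_ju+\tfrac12m_j\partial_{\Delta_j}^2\mu_j+o(m_j|u|+m_j|\Delta_j|^2),
$$

$$
\nu_j(\hat\phi_j)=\nu_j(\phi_j^0)+\partial_{\Delta_j}\nu_j+\{O(|u|)+o(|\Delta_j|)\}\|G_{I_j}\| .
$$

Put $Q_j=\partial_{Y_j}\nu_j+\frac12m_j\partial_{Y_j}^2\mu_j$. Using (B.12), $\sum_j\Lambda_j=O_p(k)$ and $\sum_j\|G_{I_j}\|=O_p(\sqrt{nk})=o_p(n)$, we obtain

$$
H_nu=S_n+\sum_jQ_j+\sum_jR_j(t_j)+o_p(n|u|+k).\tag{B.13}
$$

Both sums are bounded by $C\sum_j\Lambda_j=O_p(k)$. Thus $u=O_p(n^{-1/2}+k/n)$, and the first expansion in part 1 follows. The second follows from (B.1) and (B.12). For $k=o(\sqrt n)$, they are the block form of the inverse information times the score with known change points. The Lindeberg theorem completes part 1.

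*Bias.* The $Q_j$ are independent. Writing $J_j^{-1}=\sum vv^T$ over a $J_j$-orthonormal basis shows that $EQ_j=a_j$.

Each $Q_j$ is a quadratic form, with bounded coefficients, in a normalized sum of centred independent vectors whose squares are uniformly integrable. Truncation splits this sum into a part with bounded fourth moment and a part with arbitrarily small variance. Hence the $Q_j$ are uniformly integrable. The $R_j(\tau_j)$ are also independent, and are uniformly integrable because they are bounded by $CV_j$.

Truncating once more gives, for each $\varepsilon>0$,

$$
E\Big|\sum_j(Q_j-a_j)\Big|+E\Big|\sum_j(R_j(\tau_j)-b_j)\Big|\le\varepsilon k+C_\varepsilon\sqrt k .
$$

Since $k=o(n)$, these sums are $o_p(k+\sqrt n)$.

Under Assumption 2.4, (B.10) holds along every sequence of indices. The difference there is at most $CV_j$ on $\Omega_n$. Uniform integrability therefore gives

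$$
\max_jE\big[|R_j(t_j)-R_j(\tau_j)|1_{\Omega_n}\big]\to0 .
$$

Substitution in (B.13) proves part 2.

*Small jumps.* Along the subsequences used for (B.11), $R_j(\tau_j)\Rightarrow2a\max\mathbb W+\mathbb B'(z^*)$. The means converge by uniform integrability, and $\mathbb B'(z^*)$ is symmetric. The maxima of $\mathbb W$ on the two half-lines are independent standard exponential variables, so $E\max\mathbb W=3/2$. Thus $b_j\to3a$. Since $a(\theta,v)$ is continuous and invariant under scaling of $v$, part 3 follows. ∎

### Proof of Theorem 2.4

Work on the events of Lemmas 2.1 and 2.2(I). For a cell $I\subset I_j$, let $\hat\phi_I$ be its fitted parameter and put $\rho_I=\rho(\hat\phi_I,\phi_j^0)$. Comparison with the truth gives

$$
\sum_I|I|\rho_I^2\le Ck\log n .
$$

In particular $u=o(1)$, so $\hat\psi$ is interior.

Define $s(\psi,\theta)=s^\theta(\psi,\theta)$ if $\theta$ is within $r$ of $K$, and $s=\ell_\psi$ otherwise. In the first case $\theta$ is interior. The likelihood equations therefore give $\sum_I\sum_{i\in I}s(\hat\phi_I;X_i)=0$. We claim that on every cell,

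$$
\Big|\sum_{i\in I}\{s(\hat\phi_I;X_i)-s(\phi_j^0;X_i)+\tilde J_ju\}\Big|\le C(|I|\rho_I^2+\rho_I\|G_I\|).\tag{B.14}
$$

If $\rho_I\ge r$, the left side is at most $C\sum_{i\in I}F(X_i)\le C(|I|+\|G_I\|)$, which suffices. If $\rho_I<r$, the centred part is $O(\rho_I\|G_I\|)$ because $A$ is $C^1$. For the mean at $\phi=(\psi,\theta)=\hat\phi_I$,

$$
E_js(\phi)=E_js_j(\phi)-(A(\theta)-A_j)E_j\ell_\theta(\phi)=-\tilde J_ju+O(\rho_I^2).
$$

This proves (B.14). By Lemma 2.2(I), its right side is at most $C(|I|\rho_I^2+\log n+\zeta_n)$. Summing over at most $2k+1$ cells gives

$$
|H_nu-S_n|\le Ck(\log n+\zeta_n),
$$

and the theorem follows. ∎
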